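\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,esint}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\ub}{\underline u}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hs}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Int}{int}
\title[Sharp continuity and gradient estimates]{Sharp continuity and gradient estimates for fully nonlinear elliptic equations on Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo and Song recently bounded the gradient of solutions of concave fully nonlinear equations on compact Hermitian manifolds, assuming an admissible subsolution and a Lipschitz right-hand side. Their bound comes from compactness. We show that, under the $\mathcal C$-subsolution condition alone, every viscosity solution inherits the modulus of continuity of the right-hand side. In particular, its gradient is bounded linearly by that of the right-hand side. We also show that $C^{1,\alpha}$ data give $C^{1,\alpha}$ solutions. The equation may be degenerate and contain linear gradient terms, and the manifold may be almost Hermitian. Examples for a Hessian quotient equation show that the linear bound is optimal, and that $C^\alpha$ data give no more than $C^\alpha$ solutions.
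\end{abstract}
\maketitle

\section{Introduction}
Since the solution of the complex Monge-Amp\`ere equation by Yau \cite{Yau}, and by Tosatti-Weinkove \cite{TW} in the Hermitian case, much effort has gone into extending their estimates to other concave operators. The gradient has been the main obstacle. For the Monge-Amp\`ere equation it can be bounded by the maximum principle \cite{Bl2}. For Hessian equations it was first bounded by Dinew-Ko\l odziej \cite{DK}, using blow-up, a Liouville theorem, and the second order estimate of Hou-Ma-Wu \cite{HMW}. Sz\'ekelyhidi \cite{Sz} carried this scheme over to general equations with a $\mathcal C$-subsolution. It was then extended to degenerate equations by Chu-McCleerey \cite{CM}, to almost Hermitian manifolds by Chu-Huang-Zhang \cite{CHZ}, and to linear gradient terms by Huang-Zhang \cite{HZ}. These arguments use two derivatives of the right-hand side, as do the new proofs for Hessian equations in \cite{CL,HZZ}.

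The closest predecessor of this paper is the theorem of Guo-Song \cite[Theorem 1.1]{GS}, who bound the gradient of smooth solutions using only a Lipschitz bound on the right-hand side. Their subsolution has to be admissible, and their proof does not tell how the bound depends on the Lipschitz norm.

More is known for special operators. Xu \cite{Xu} proved H\"older continuity for $L^p$ data, with an exponent below $2/(n+1)$, under a determinant condition which excludes Hessian quotients. For strictly positive $C^\alpha$ data, global $C^{2,\alpha}$ estimates are now available for the Monge-Amp\`ere and $k$-Hessian equations; see Li-Wang-Zheng \cite{LWZ}, Jin-Liu-Zhang \cite{JLZ}, and the references there. Our aim is to find out what holds for the whole class of concave operators. The answer is that the solution is as continuous as the right-hand side, and in general no better.

Here is the setting. Let $(X,J,\omega)$ be a compact connected almost Hermitian manifold of real dimension $2n\ge4$, with distance $d$. Fix a smooth real $(1,1)$-form $\chi$ and a smooth linear bundle map $W$ from $TX$ to real $(1,1)$-forms, and put
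\[
A_w=\chi+\ddbar w+W(\nabla w),\qquad F(A)=f(\lambda(A)),
\]
where the eigenvalues $\lambda(A)$ are taken relative to $\omega$. The case of \cite{GS} is that of integrable $J$ and $W=0$. Let $\Gamma$ be an open convex symmetric cone which contains the positive orthant $\Gamma_n$ and lies in $\Gamma_1=\{\sum\lambda_i>0\}$. We require of the symmetric function $f\in C^0(\overline\Gamma)$ only that
\begin{equation}\label{eq:structure}
f\text{ is concave},\qquad f>0\text{ in }\Gamma,\qquad f=0\text{ on }\partial\Gamma,\qquad \lim_{t\to\infty}f(t\one)=\infty.
\end{equation}
Thus $f$ need not be differentiable or strictly elliptic. We study
\begin{equation}\label{eq:main}
F(A_u)=h,\qquad h\in C^0(X),\quad 0\le h\le H_0.
\end{equation}
Let $S^t=\{\lambda\in\overline\Gamma:f(\lambda)\ge t\}$, and let $S_x$ be the set of real $(1,1)$-forms at $x$ with eigenvalues in $S^{h(x)}$. A function $u\in C^0(X)$ is a \emph{viscosity solution} if $A_\psi(x)\in S_x$ for every $C^2$ function $\psi$ touching $u$ from above at $x$, and $A_\psi(x)\notin\Int S_x$ for every one touching from below. This is the usual notion \cite{CX1}, and it includes classical admissible solutions.

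We assume that a smooth function $\ub$ and constants $0<r\le1$, $R>0$ satisfy
\begin{equation}\label{eq:sub}
\lambda(A_{\ub}(x))-r\one+Re_i\in S^{h(x)}\qquad(x\in X,\ 1\le i\le n),
\end{equation}
where $e_1,\dots,e_n$ is the standard basis of $\R^n$. This is a quantitative form of Sz\'ekelyhidi's $\mathcal C$-subsolution condition, and it does not ask that $\lambda(A_{\ub})\in\Gamma$. It follows from the hypotheses of \cite{GS}; see Section~\ref{sec:algebra}. The \emph{fixed data} are $(X,J,\omega),\chi,W,f,\Gamma,\ub,r,R,H_0$. The modulus of continuity of a function $w$ is written
\[
\mu_w(\rho)=\max\{|w(x)-w(y)|:d(x,y)\le\rho\}.
\]

\begin{theorem}[Continuity and gradient estimate]\label{thm:main}
Assume \eqref{eq:structure} and \eqref{eq:sub}. There is a constant $C$, depending only on the fixed data, such that every viscosity solution of \eqref{eq:main} satisfies
\begin{equation}\label{eq:modulus}
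\mu_u(\rho)\le C\bigl(\rho+\mu_h(\rho)\bigr)\qquad\text{for all }\rho>0.
\end{equation}
In particular, $[u]_{C^\alpha}\le C(1+[h]_{C^\alpha})$ for $0<\alpha<1$, and
\begin{equation}\label{eq:linear}
\|\nabla u\|_{L^\infty}\le C\bigl(1+\|\nabla h\|_{L^\infty}\bigr).
\end{equation}
\end{theorem}

The constant is effective, as neither compactness nor blow-up enters the proof. The same method reaches one derivative further.

\begin{theorem}[H\"older estimate for the gradient]\label{thm:holder}
In the setting of Theorem~\ref{thm:main}, let $h\in C^{1,\alpha}(X)$ with $0<\alpha\le1$. Then $u\in C^{1,\alpha}(X)$, and $\|u-\min_Xu\|_{C^{1,\alpha}}$ is bounded in terms of the fixed data, $\alpha$, and $\|h\|_{C^{1,\alpha}}$.
\end{theorem}

For smooth solutions and smooth strictly elliptic $f$, a priori estimates at the endpoint $\alpha=1$ are due to \cite{CM,CHZ,HZ}. The main new content of Theorem~\ref{thm:holder} is the range $0<\alpha<1$.

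\begin{theorem}[Sharpness]\label{thm:sharp}
Let $n\ge2$, $0<\alpha<1$, and $f=\sigma_n/\sigma_{n-1}$ on $\Gamma_n$. On a flat torus, with $W=0$ and a constant K\"ahler form $\chi$, there are smooth admissible solutions of $F(A_{u_\eps})=h_\eps$, $0<\eps\le1$, with the following properties. The functions $h_\eps$ lie between two positive constants, \eqref{eq:sub} holds with a fixed admissible $\ub$ and fixed $r,R$, and
\begin{enumerate}
\item $h_\eps$ is bounded in $C^\alpha$, and in $W^{1,p}$ for each $p<2/(1-\alpha)$;
\item $[u_\eps]_{C^{\alpha'}}\to\infty$ as $\eps\to0$, for each $\alpha'\in(\alpha,1)$;
\item $\|\nabla u_\eps\|_{L^\infty}\ge c\,\eps^{\alpha-1}\ge c'\|\nabla h_\eps\|_{L^\infty}$, with $c,c'>0$ independent of $\eps$.
\end{enumerate}
\end{theorem}

So neither the H\"older exponent in Theorem~\ref{thm:main} nor the linear growth in \eqref{eq:linear} can be improved, even under the hypotheses of \cite{GS}. The $C^{2,\alpha}$ estimates of \cite{LWZ,JLZ}, which are stronger than ours where they apply, fail for this Hessian quotient. So does the gradient estimate for $W^{1,p}$ data which Chen-He \cite{CH} proved for the Monge-Amp\`ere equation.

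Let us indicate the method and its sources. We never differentiate the equation. We compare the values of $u$ at two or three points, in the manner of Ishii-Lions \cite{IL}; see \cite{HLT} for a recent three-point argument. First, we show that $\mu_u$ contracts from one scale to a proportional smaller one. This step uses the sup-convolutions of Cheng-Xu \cite{CX1} and the convex combination behind the stability estimates of \cite{CX2} and \cite[Proposition 2.8]{GS}. Its logarithmic penalty plays the part of the Kiselman-Legendre transform in \cite{DD}. Second, we maximize a weighted difference quotient. From \cite[Proposition 3.1]{GS} we take the idea of putting into the weight a very convex function of $v-u$, with $v$ close to $u$. Our $v$ is a sup-convolution of $u$, and the first step bounds its slope linearly. The tangent spaces at the two points are matched by a unitary map, chosen to cancel the contribution of $\nabla v$, and this keeps the final bound linear. Infinitesimal rotations have been used for related purposes in Hessian estimates for degenerate equations \cite{ITW,GMYZ}.

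Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:decay} proves the contraction. Theorems~\ref{thm:main}, \ref{thm:holder} and \ref{thm:sharp} are proved in Sections~\ref{sec:gradient}, \ref{sec:holder} and \ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}
Until Section~\ref{sec:example}, $u$ is a viscosity solution. We replace $\chi$ by $A_{\ub}$ and $u$ by $u-\ub$ plus a constant, so that $\ub=0$ and $\min_Xu=0$. Constants $C$, and those in $O(\cdot)$, depend only on the fixed data unless we say otherwise. Put $m(\rho)=\rho+\mu_h(\rho)$. Subdividing geodesics gives
\begin{equation}\label{eq:subadd}
\mu_u(s)\le(1+s/\rho)\mu_u(\rho),\qquad m(s)\le(1+s/\rho)m(\rho).
\end{equation}

We regard a real $(1,1)$-form $A$ as the quadratic form $A(V)=A(V,JV)$, so that $\omega(V)=|V|^2$. The Riemannian product is $\langle V,q\rangle$, and the Hermitian product is $(V,q)=\langle V,q\rangle-i\langle JV,q\rangle$. The form $V\mapsto|(V,q)|^2$ is nonnegative with trace $|q|^2$. Let $\nabla$ be the Levi-Civita connection. After adding to $W$ a tensor determined by $\nabla J$, we have $A_w=\chi+\Hs w$, where
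\[
\Hs w(V)=\tfrac12\bigl(\nabla^2w(V,V)+\nabla^2w(JV,JV)\bigr)+W(\nabla w)(V).
\]
For a function $\gamma$ of one variable,
\begin{equation}\label{eq:chain}
\Hs(\gamma(w))(V)=\gamma'(w)\Hs w(V)+\tfrac12\gamma''(w)|(V,\nabla w)|^2.
\end{equation}

\subsection{Consequences of the subsolution condition}\label{sec:algebra}
If $\lambda,\lambda'\in\overline\Gamma$, then $t\mapsto f(\lambda+t\lambda')$ is concave and nonnegative on $[0,\infty)$, hence nondecreasing. By \cite{Da}, $F$ is concave on the convex set $\{\lambda(A)\in\overline\Gamma\}$. Thus $S_x$ is closed and convex, and is preserved by adding nonnegative forms. Adding a positive form maps it into its interior. Fix $\Lambda>0$ with $f(\Lambda H_0\one)\ge2H_0$.

\begin{lemma}\label{lem:algebra}
\textup{(a)} If $0\le t,t'\le H_0$, then $S^t+\Lambda|t'-t|\one\subset S^{t'}$.

\textup{(b)} If $Q\ge0$ is a form at $x$ with $\tr Q\ge R$, then $\chi-r\omega+Q\in S_x$.
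\end{lemma}
\begin{proof}
For $\lambda\in S^t$ and $0\le s\le1$, we have
\[
f(\lambda+s\Lambda H_0\one)\ge f((1-s)\lambda+s\Lambda H_0\one)\ge t+sH_0,
\]
which gives (a). By Weyl's inequalities, the ordered eigenvalues satisfy $\lambda(\chi+Q)=\lambda(\chi)+p$, with $p_i\ge0$ and $\sum p_i=\tr Q$. So $p$ dominates a convex combination of the $Re_i$, and (b) follows from \eqref{eq:sub}.
\end{proof}

The displayed inequality also shows that $\Int S_x=\{\lambda(A)\in\Gamma,\ F(A)>h(x)\}$. Hence both conditions in the definition of a viscosity solution are closed conditions on $(x,A)$.

To compare \eqref{eq:sub} with earlier hypotheses, put $\lambda^0=\lambda(A_{\ub}(x))-r\one$, and suppose that $(\lambda^0+\Gamma_n)\cap\partial S^{h(x)}$ lies in a fixed ball for all $x$. This is the quantitative condition of \cite{Sz}. By \cite[Lemma 2.3]{GS}, it holds with uniform constants under the assumptions of that paper. For large $R$, the connected set $\{\lambda^0+p:p\in\Gamma_n,\ \sum p_i>R\}$ misses $\partial S^{h(x)}$ and meets $S^{h(x)}$. Its closure therefore lies in $S^{h(x)}$, which gives \eqref{eq:sub}.

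\subsection{The maximum principle at several points}
The following variant of the theorem on sums lets us compute as if $u$ were smooth.

\begin{lemma}\label{lem:sums}
Let $\Phi(x_1,\dots,x_k,s_1,\dots,s_k)$ be smooth. Suppose that $\Phi(x,u(x_1),\dots,u(x_k))$ has a local maximum at $\hat x\in X^k$, and that all $c_i=\partial\Phi/\partial s_i$ are nonzero there. Given $\eps>0$, there are smooth functions $u_i$ near $\hat x_i$, with $u_i(\hat x_i)=u(\hat x_i)$, such that:
\begin{enumerate}
\item $\Phi(x,u_1(x_1),\dots,u_k(x_k))$ has a critical point at $\hat x$, where its Hessian is at most $\eps$ times the product metric;
\item $A_{u_i}(\hat x_i)\in S_{\hat x_i}$ if $c_i>0$, and $A_{u_i}(\hat x_i)\notin\Int S_{\hat x_i}$ if $c_i<0$;
\item if $u$ is Lipschitz, then $|\nabla u_i(\hat x_i)|\le\|\nabla u\|_{L^\infty}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use normal coordinates at each $\hat x_i$, and assume that the maximum is zero. Let $\ell_i$ be the affine function with value $u(\hat x_i)$ and gradient $-\Phi_{x_i}/c_i$ at the origin. Let $Q$ be the Hessian at the origin of $\Phi(x,\ell(x))$, whose gradient there vanishes. By Taylor's formula and Young's inequality, for small $(x,t)$,
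\[
\Phi(x,\ell(x)+t)\ge\sum_i\gamma_i(t_i)+\tfrac12Q(x,x)-\tfrac\eps4|x|^2,\qquad\gamma_i(t)=c_it-C_\eps t^2.
\]
With $w_i=\gamma_i(u-\ell_i)$, the function $\sum w_i(x_i)+\frac12Q(x,x)-\frac\eps4|x|^2$ thus has a local maximum at $0$. The theorem on sums \cite[Theorem 3.2]{CIL} gives symmetric matrices $Y_i$ with $(0,Y_i)\in\overline J^{2,+}w_i(0)$ and $\operatorname{diag}(Y_i)\le-Q+\eps I$. Then $u_i=\ell_i+Y_i(x_i,x_i)/(2c_i)$ satisfies (1).

Each $\gamma_i$ is invertible near $0$, and the gradient in the jet $(0,Y_i)$ is zero. So the $2$-jet of $u_i$ is a limit of $2$-jets of functions touching $u$ at nearby points, from above if $c_i>0$ and from below if $c_i<0$. This gives (2) and (3).
\end{proof}

\subsection{Transport between nearby points}
Fix $\rho_0\in(0,1)$ much smaller than the injectivity radius. Let $y=\exp_xZ$, with $d=|Z|\le\rho_0$. Denote by $P^0$ the Levi-Civita transport from $x$ to $y$ along this geodesic, and by $P$ the transport for a fixed connection preserving the metric and $J$. Then $P$ is unitary and $P-P^0=O(d)$. Move $x$ and $y$ along geodesics with unit velocities $V$ and $V'$. The variation formulas for $D=d^2(x,y)$ give
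\begin{equation}\label{eq:variation}
D'=2\langle Z,Y\rangle,\qquad D''=2|Y|^2+O(d^2),\qquad Y=(P^0)^{-1}V'-V.
\end{equation}

\begin{lemma}\label{lem:transport}
Let $\Theta$ be smooth, increasing and concave on $[0,\infty)$. Let $\varphi$ be smooth near $y$, with $A_\varphi(y)\in S_y$, and suppose that $y$ is a critical point of $\varphi-\Theta(d^2(x,\cdot))$. Near $x$, define
\[
\pi=\exp_y\circ P\circ\exp_x^{-1},\qquad\hat\varphi(x')=\varphi(\pi(x'))-\Theta\bigl(d^2(x',\pi(x'))\bigr).
\]
Then, with $\Theta'=\Theta'(d^2)$,
\[
|\nabla\hat\varphi(x)|=2\Theta'd,\qquad A_{\hat\varphi}(x)+C\bigl(m(d)+\Theta'd^2\bigr)\omega\in S_x.
\]
\end{lemma}
\begin{proof}
We have $\nabla\varphi(y)=2\Theta'P^0Z$ and $\nabla\hat\varphi(x)=2\Theta'Z$. For a unit vector $V$, \eqref{eq:variation} with $V'=PV$ and $\Theta''\le0$ give
\[
\nabla^2\hat\varphi(V,V)\ge\nabla^2\varphi(PV,PV)-C\Theta'd^2.
\]
The terms involving $W$ differ by $O(\Theta'd^2)$, and those involving $\chi$ by $O(d)$. Hence $A_{\hat\varphi}(x)\ge P^*A_\varphi(y)-C(d+\Theta'd^2)\omega$. Now apply Lemma~\ref{lem:algebra}(a).
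\end{proof}

\section{Decay of the oscillation}\label{sec:decay}
This section proves a contraction whose constant is the same at every scale and for every modulus of continuity of $h$.

\begin{proposition}[Decay estimate]\label{prop:decay}
There is $C_1\ge1$ such that, for $0<\rho\le\rho_0$ and $0<\theta\le1/2$,
\[
\mu_u(\theta\rho)\le C_1\left(\frac{\mu_u(\rho)}{|\log\theta|}+m(\rho)\right).
\]
\end{proposition}

\subsection{The $L^\infty$ estimate}
We start with a viscosity version of the Alexandrov-Bakelman-Pucci argument of B\l ocki \cite{Bl1} and Sz\'ekelyhidi \cite{Sz}.

\begin{lemma}\label{lem:measure}
Let $\varphi\in C^0(X)$. Suppose that $A_\psi(x)-\frac r2\omega\notin S_x$ whenever a smooth $\psi$ touches $\varphi$ from below at $x$. Then $\Vol\{\varphi\le\min\varphi+1\}\ge c_0$, where $c_0>0$ depends only on the fixed data.
\end{lemma}
\begin{proof}
Assume $\min\varphi=0$, and take a coordinate ball $\{|\zeta|<1\}\subset\R^{2n}$ of uniform size centered at a minimum point. For a small uniform $\delta>0$, every smooth $\psi$ touching $\varphi$ from below in this ball satisfies, at the point of contact,
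\begin{equation}\label{eq:pinch}
|D\psi|\le3\delta,\quad D^2\psi\ge-3\delta I\quad\Longrightarrow\quad D^2\psi\le CI.
\end{equation}
Indeed, $Q=\Hs\psi+\frac r4\omega$ is then nonnegative, and $A_\psi-\frac r2\omega\ge\chi-r\omega+Q$. Lemma~\ref{lem:algebra}(b) forces $\tr Q<R$, which bounds $D^2\psi$.

Property \eqref{eq:pinch} is invariant under translations. It therefore passes, on $\{|\zeta|<3/4\}$, to Euclidean inf-convolutions $\varphi_j\le\varphi$, which are semiconcave and converge uniformly to $\varphi$. For large $j$ and $|p|\le\delta/4$, the function $\varphi_j+\delta|\zeta|^2-p\cdot\zeta$ attains its minimum over $\{|\zeta|\le1/2\}$ only in the interior, at points where $\varphi\le1$. Let $E$ be the set of all these points.

By semiconcavity, $D\varphi_j$ exists and is Lipschitz on $E$, and $|D\varphi_j|\le2\delta$ there. By Alexandrov's theorem and \eqref{eq:pinch}, $-2\delta I\le D^2\varphi_j\le CI$ almost everywhere on $E$. The map $D\varphi_j+2\delta\zeta$ sends $E$ onto $\{|p|\le\delta/4\}$, so the area formula bounds the measure of $E$ from below.
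\end{proof}

\begin{lemma}\label{lem:zeroth}
There is $C_0\ge1$ with $0\le u\le C_0$. Moreover,
\begin{equation}\label{eq:L1}
\int_X\Bigl(\max_{d(x,y)\le\rho}u(y)-u(x)\Bigr)dV(x)\le C\rho\qquad(0<\rho\le\rho_0).
\end{equation}
\end{lemma}
\begin{proof}
The operator $L=\tr\Hs$ is half the Laplacian plus a smooth vector field. Since $\Gamma\subset\Gamma_1$, we have $Lu\ge-C$ in the viscosity sense, and hence as distributions \cite{Is}. The smooth functions $e^{tL}u$ satisfy the same inequality and tend to $u$ uniformly. In the linear estimates below, we may therefore treat $u$ as smooth.

The weak Harnack inequality \cite[Theorem 8.18]{GT}, along chains of balls, gives $\int_X(\max u-u)\le C$. Lemma~\ref{lem:measure} applies to $u$, so $c_0(\max u-1)\le C$.

Multiplying $Lu\ge-C$ by $u$ and integrating by parts now gives $\int_X|\nabla u|^2\le C$. By the local maximum principle \cite[Theorem 8.17]{GT}, the integrand in \eqref{eq:L1} is at most
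\[
C\Bigl(\fint_{B(x,2\rho)}|u-u(x)|^2\Bigr)^{1/2}+C\rho^2.
\]
By the Poincar\'e inequality, the first term has $L^2$ norm in $x$ at most $C\rho\|\nabla u\|_{L^2}$.
\end{proof}

\subsection{Proof of the decay estimate}
\begin{proof}[Proof of Proposition~\ref{prop:decay}]
We may assume that $\delta=\mu_u(\rho)/|\log\theta|$ is positive. Set
\[
\Theta(s)=\delta\log\Bigl(1+\frac{s}{\theta^2\rho^2}\Bigr),\qquad v(x)=\max_{d(x,y)\le\rho}\bigl[u(y)-\Theta(d^2(x,y))\bigr].
\]
Then $v$ is continuous, $u\le v\le C_0$, and $s\Theta'(s)\le\delta$. Since $\Theta(\rho^2)>\mu_u(\rho)$, every maximizer has $d(x,y)<\rho$. Also
\begin{equation}\label{eq:thetarho}
\mu_u(\theta\rho)\le\max_X(v-u)+\delta\log2.
\end{equation}
Let $t=C'(\delta+m(\rho))$, with $C'\ge1$ chosen below. If $t\ge1$, the proposition follows from $\mu_u\le C_0$. Otherwise we claim that Lemma~\ref{lem:measure} applies to $\varphi=(u-(1-t)v)/t$.

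Let $\psi$ touch $\varphi$ from below at $x$, and let $y$ be a maximizer for $v(x)$. The function
\[
(1-t)\bigl[u(y')-\Theta(d^2(x',y'))\bigr]+t\psi(x')-u(x')
\]
has a local maximum at $(x,y)$. Take $u_1$ near $x$ and $u_2$ near $y$ from Lemma~\ref{lem:sums}, and restrict to $y'=\pi(x')$ as in Lemma~\ref{lem:transport}. At $x$ we obtain
\[
A_{u_1}+2\eps\omega\ge(1-t)A_{\hat u_2}+tA_\psi.
\]
If $C'$ is large, Lemma~\ref{lem:transport} gives $A':=A_{\hat u_2}+\frac{tr}4\omega\in S_x$. Thus
\[
A_{u_1}\ge(1-t)A'+t\bigl(A_\psi-\tfrac r2\omega\bigr)+\bigl(\tfrac{tr}4-2\eps\bigr)\omega.
\]
Take $\eps<tr/8$. Since $A_{u_1}\notin\Int S_x$, convexity shows that $A_\psi-\frac r2\omega\notin S_x$, as claimed.

On a set of volume at least $c_0$, we therefore have
\[
v-u\ge-t\varphi\ge\max_X(-t\varphi)-t\ge\max_X(v-u)-(C_0+1)t.
\]
But $v-u\ge0$, and $\int_X(v-u)\le C\rho$ by \eqref{eq:L1}. So $\max_X(v-u)\le Ct$, and \eqref{eq:thetarho} finishes the proof.
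\end{proof}

\section{The continuity and gradient estimate}\label{sec:gradient}
Iteration of Proposition~\ref{prop:decay} gives only a small H\"older exponent. To reach \eqref{eq:modulus}, we use a weighted maximum principle.

\subsection{A unitary rotation}
For a unit vector $\nu$ and any vector $q$ in a Hermitian space, the map
\begin{equation}\label{eq:N}
NV=(V,q)\nu-(V,\nu)q
\end{equation}
is skew-Hermitian, with $\|N\|\le2|q|$. A weight $e^{-\xi}$ ordinarily costs a term $|(V,\nabla\xi)|^2$ in the second variation. The rotation generated by $N$ removes a chosen part $q$ of $\nabla\xi$, at a price paid essentially in the direction $\nu$.

\begin{lemma}\label{lem:rotation}
Let $y=\exp_x(d\nu)$, where $|\nu|=1$ and $0<d\le\rho_0$. Let $u_1,\xi$ be smooth near $x$, let $u_2$ be smooth near $y$, and let $c>0$. Suppose that
\[
u_2(y')-u_1(x')-ce^{-\xi(x')}d^2(x',y')
\]
has a critical point at $(x,y)$ with Hessian at most $\eps$. Put $\tau=ce^{-\xi(x)}d^2$. Then
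\begin{equation}\label{eq:first}
\nabla u_1(x)=\frac{2\tau}d\nu+\tau\nabla\xi(x),\qquad\nabla u_2(y)=\frac{2\tau}dP^0\nu.
\end{equation}
If $d\le\tau$, and $q\in T_xX$ satisfies $d|q|\le1$, there is a unitary map $T:T_xX\to T_yX$ such that, for all unit vectors $V$,
\begin{equation}\label{eq:rotation}
A_{u_2}(TV)-A_{u_1}(V)+\tau\Hs\xi(V)\le C\tau\bigl(1+|(V,q)|+E^2\bigr)+2\eps,
\end{equation}
where $E=|(V,\nabla\xi-q)|+|q||(V,\nu)|+d|q||(V,q)|$.
\end{lemma}
\begin{proof}
The critical point equations are \eqref{eq:first}. With $N$ as in \eqref{eq:N}, let $U=e^{dN/2}$, $T=PU$, and $N_d=\frac2d(U-I)$. From $N_d=\frac2d\int_0^{d/2}e^{tN}N\,dt$, we get
\[
|N_dV|\le|NV|,\qquad|N_dV-NV|\le\tfrac12d|q||NV|.
\]
Write $\ell=(V,\nabla\xi)$. Since $\ell\nu-NV=(V,\nabla\xi-q)\nu+(V,\nu)q$, it follows that
\begin{equation}\label{eq:Ebounds}
|\ell\nu-N_dV|\le2E,\qquad|\ell|+|NV|\le2|(V,q)|+E.
\end{equation}

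Move $x$ and $y$ along geodesics with velocities $V$ and $TV$. In \eqref{eq:variation} we have $2Y/d=N_dV+O(1)$. Hence $\Psi=ce^{-\xi}D$ satisfies
\[
\frac{\Psi''}\tau=-\xi''+(\xi')^2-2\xi'\langle\nu,N_dV\rangle+\tfrac12|N_dV|^2+O(1+|\ell|+|NV|).
\]
Because $N_d$ is complex linear, the average over $V$ and $JV$ of the three middle terms is $\frac12|\ell\nu-N_dV|^2$. By hypothesis,
\[
\nabla^2u_2(TV,TV)-\nabla^2u_1(V,V)\le\Psi''+2\eps.
\]
Averaging this and using \eqref{eq:Ebounds} bounds the second order terms on the left of \eqref{eq:rotation}. By \eqref{eq:first}, the remaining terms add up to
\[
\frac{2\tau}d\bigl[W_y(P^0\nu)(PUV)-W_x(\nu)(V)\bigr]+\chi_y(PUV)-\chi_x(V).
\]
This is $O\bigl((\tau+d)(1+|NV|)\bigr)$, so \eqref{eq:rotation} follows from \eqref{eq:Ebounds} and $d\le\tau$.
\end{proof}

\subsection{Choice of the weight}
We use three constants, $\kappa\ge8$, $\eta\in(0,1]$ and $M$. The first two are specified in \eqref{eq:choice}. The phrase ``for large $M$'' refers to a threshold depending only on $\kappa,\eta$ and the fixed data. Suppose that, for some $\rho>0$,
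\begin{equation}\label{eq:contra}
\mu_u(\rho)>2Mm(\rho).
\end{equation}
We shall show that this is impossible for large $M$. Note that $\rho\le m(\rho)\le C_0/M$. Put $K=m(\rho)/\rho\ge1$, so that $m(s)\le m(\rho)+Ks$ for all $s$, by \eqref{eq:subadd}.

Set
\[
s_1=K^{-1}\min\{\rho_0,\eta/(3C_1)\},\qquad s=e^{-3C_0C_1/\eta}s_1.
\]
For large $M$ we have $C_1m(s_1)\le2\eta/3$. Proposition~\ref{prop:decay} then gives
\begin{equation}\label{eq:s}
\mu_u(s)\le\eta,\qquad m(2s)\le1,\qquad2s\le\rho_0,\qquad s=c_\eta/K,
\end{equation}
with $c_\eta>0$ independent of $M$, $\rho$ and $h$. Define
\[
v(x)=\max_{z\in X}\bigl[u(z)-\eta s^{-2}d^2(x,z)\bigr].
\]
Since $u(z)-u(x)\le\eta(1+d(x,z)/s)$, every maximizer has $d(x,z)<2s$, and $0\le v-u\le2\eta$. Our weight is
\begin{equation}\label{eq:weight}
\xi=e^{\kappa(C_0-u)}+\eta e^{(v-u)/\eta},\qquad0\le\xi\le\Xi:=e^{\kappa C_0}+e^2.
\end{equation}
Let
\[
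\sigma=\max_{x,y\in X}\frac{u(y)-u(x)}{1+e^{-\xi(x)}\rho^{-2}d^2(x,y)}.
\]
Fix a maximizing pair $(x,y)$, and write $d=d(x,y)$ and $\tau=\sigma e^{-\xi(x)}\rho^{-2}d^2$.

\begin{lemma}\label{lem:location}
Let $\theta=e^{-4C_1}$. For large $M$,
\[
0<d\le\rho_0,\qquad d\le m(d)\le\tau\le C_0,\qquad\tau/d\ge\theta e^{-\Xi}MK.
\]
\end{lemma}
\begin{proof}
We have $2\sigma\ge\mu_u(\rho)>2Mm(\rho)$ and $\sigma+\tau=u(y)-u(x)\le C_0$. By \eqref{eq:subadd},
\[
1+e^{-\Xi}(d/\rho)^2\le2(1+d/\rho),
\]
so $d\le3e^\Xi\rho\le\rho_0$ for large $M$. Proposition~\ref{prop:decay} gives $\mu_u(\theta\rho)\le\sigma/2+C_1m(\rho)<\sigma$. As $u(y)-u(x)\ge\sigma$, this forces $d>\theta\rho$. The lower bound for $\tau/d$ follows. Finally, $m(d)\le(1+\theta^{-1})Kd\le\tau$ for large $M$.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \eqref{eq:contra}, and let $z$ be a maximizer for $v(x)$. Put
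\[
a=\kappa e^{\kappa(C_0-u(x))},\qquad b=e^{(v(x)-u(x))/\eta},\qquad1\le b\le e^2\le\kappa\le a\le\kappa e^{\kappa C_0}.
\]
The function $u(y')-u(x')-\sigma\rho^{-2}e^{-\xi(x')}d^2(x',y')$ is maximal at $(x,y)$. Replacing $v(x')$ in \eqref{eq:weight} by $u(z')-\eta s^{-2}d^2(x',z')$ can only decrease it. We obtain a function of three points which is maximal at $(x,y,z)$. Its derivatives with respect to the three values of $u$ are $-1-\tau(a+b)$, $1$ and $\tau b$. Lemma~\ref{lem:sums} supplies $u_1,u_2,u_3$ with
\[
A_{u_1}(x)\notin\Int S_x,\qquad A_{u_2}(y)\in S_y,\qquad A_{u_3}(z)\in S_z.
\]
Let $\hat v=\hat u_3$ be given by Lemma~\ref{lem:transport} for the pair $(x,z)$ and $\Theta(t)=\eta t/s^2$. By \eqref{eq:s}, at $x$,
\begin{equation}\label{eq:vhat}
|\nabla\hat v|\le4K/c_\eta,\qquad A'':=A_{\hat v}+C\omega\in S_x,
\end{equation}
where $C$ is independent of $\kappa,\eta,M$.

From now on, $\xi$ denotes \eqref{eq:weight} with $u,v$ replaced by $u_1,\hat v$, and $w=\hat v-u_1$. Restricting to $z'=\pi(x')$ puts us in the situation of Lemma~\ref{lem:rotation}, with $2\eps$ in place of $\eps$. We take $q=-a\nabla\hat v$. Then
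\[
\nabla\xi=-a\nabla u_1+b\nabla w,\qquad\nabla\xi-q=(a+b)\nabla w.
\]
The factor $K$ cancels between \eqref{eq:vhat} and Lemma~\ref{lem:location}:
\[
\delta:=\frac{d|q|}\tau\le\frac{4\kappa e^{\kappa C_0+\Xi}}{c_\eta\theta M}.
\]
In particular, $d|q|\le C_0\delta\le1$ for large $M$.

For a unit vector $V$, let $E_1=|(V,\nabla u_1)|$ and $E_2=|(V,\nabla w)|$. Both $|(V,q)|$ and $|(V,\nabla\xi)|$ are at most $a(E_1+E_2)$. Solving \eqref{eq:first} for $\nu$, we find
\[
|q||(V,\nu)|+d|q||(V,q)|\le\delta(1+2C_0a)(E_1+E_2).
\]
Thus $E\le E_1+3aE_2$ for large $M$. By \eqref{eq:chain},
\[
\Hs\xi(V)=\bigl(a\chi+bA_{\hat v}-(a+b)A_{u_1}\bigr)(V)+\frac{\kappa a}2E_1^2+\frac b{2\eta}E_2^2.
\]
Since $m(d)\le\tau$, the form $A'=T^*A_{u_2}+\Lambda\tau\omega$ lies in $S_x$. Substituting into \eqref{eq:rotation} gives
\begin{equation}\label{eq:master}
\begin{aligned}
(1+\tau a+\tau b)A_{u_1}(V)\ge{}&(A'+\tau bA''+\tau a\chi)(V)-4\eps\\
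&+\tau\Bigl[\frac{\kappa a}2E_1^2+\frac{E_2^2}{2\eta}-C_2\bigl(1+aE_1+E_1^2+a^2E_2^2\bigr)\Bigr].
\end{aligned}
\end{equation}
Here $C_2$ depends only on the fixed data, and not on $\kappa,\eta,M$. We may therefore choose
\begin{equation}\label{eq:choice}
\kappa=\max\Bigl\{8,\ \frac{4C_2}r,\ 2\Bigl(\frac{C_2^2}r+C_2+1\Bigr)\Bigr\},\qquad\frac1\eta=2(C_2+1)\kappa^2e^{2\kappa C_0}.
\end{equation}
As $C_2\le ar/4$ and $C_2E_1\le r/4+C_2^2E_1^2/r$, the bracket in \eqref{eq:master} is at least $a(Q(V)-r/2)$, where
\[
Q(V)=|(V,\nabla u_1)|^2+|(V,\nabla w)|^2.
\]
By \eqref{eq:first} and Lemma~\ref{lem:location},
\[
2\theta e^{-\Xi}M\le2\tau/d\le(1+C_0a)\bigl(|\nabla u_1|+|\nabla w|\bigr).
\]
So $\tr Q\ge R$ for large $M$, and $\chi-r\omega+Q\in S_x$ by Lemma~\ref{lem:algebra}(b). Now \eqref{eq:master} gives
\[
(1+\tau a+\tau b)A_{u_1}\ge A'+\tau bA''+\tau a(\chi-r\omega+Q)+\bigl(\tfrac12\tau ar-4\eps\bigr)\omega.
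\]
For $\eps<\tau ar/8$, convexity yields $A_{u_1}(x)\in\Int S_x$, a contradiction. Hence $\mu_u(\rho)\le2Mm(\rho)$ for every $\rho>0$, with $M$ depending only on the fixed data.
\end{proof}

\section{The H\"older estimate for the gradient}\label{sec:holder}
Let $h\in C^{1,\alpha}$ and $\beta=1+\alpha$. In this section, constants may also depend on $\alpha$ and $\|h\|_{C^{1,\alpha}}$. In particular, $\|\nabla u\|_{L^\infty}\le C$ by Theorem~\ref{thm:main}. Write $o(y_+,y_-)$ for the geodesic midpoint of two nearby points. The main step is a one-sided bound for second differences.

\begin{proposition}\label{prop:semi}
If $d(y_+,y_-)\le\rho_0$, then
\[
u(y_+)+u(y_-)-2u(o(y_+,y_-))\le Cd(y_+,y_-)^\beta.
\]
\end{proposition}

\subsection{The test function}
For $x\in X$ and $0<d=d(y_+,y_-)\le\rho_0$, consider
\[
\Phi=u(y_+)+u(y_-)-2u(x)+\bigl(u(y_+)-u(y_-)\bigr)^2-\Pi-\Psi,
\]
where
\[
\Pi=\frac{d^2(x,o(y_+,y_-))}{d^2(y_+,y_-)},\qquad\Psi=\sigma e^{-\xi(x)}d^\beta,\qquad\xi=e^{\kappa(C_0-u)}.
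\]
We shall choose $\kappa\ge1$, and then $\sigma$, so that $\Phi\le0$. Taking $x=o(y_+,y_-)$ then proves the proposition. The symbols $C_*$ and $O_*$ allow dependence on $\kappa$, while $C$ and $O$ do not. None of them depends on $\sigma$.

Suppose that $\sup\Phi>0$. The Lipschitz bound and Young's inequality give $\Phi+\frac12\Pi+\Psi\le Cd$. So the supremum is attained at a point with $d>0$. Let $\tau$ be the value of $\Psi$ there, and let $a=\kappa\xi(x)\in[\kappa,C_*]$. Then
\begin{equation}\label{eq:tau}
C_*^{-1}\sigma d^2\le C_*^{-1}\sigma d^\beta\le\tau\le Cd,\qquad\Pi\le Cd.
\end{equation}
Hence $d\to0$ and $\tau/d^2\to\infty$ as $\sigma\to\infty$. For large $\sigma$ the maximum is interior, $\tau a\le1$, and each of the finitely many terms $O_*(d)$ below is at most one.

Put $k=2(u(y_+)-u(y_-))=O(d)$. The derivatives of $\Phi$ with respect to $u(x)$ and $u(y_\pm)$ are $-(2+\tau a)$ and $1\pm k$. Lemma~\ref{lem:sums} replaces $u$ by smooth functions $u_0,u_\pm$ with bounded gradients. The critical point equation in $x$ gives $2d(x,o)/d^2=(2+\tau a)|\nabla u_0|\le C$.

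Use normal coordinates at $o$, identifying $T_oX$ with $\C^n$. Then $y_\pm=\pm\frac d2\nu$ for a unit vector $\nu$, and $x=O(d^2)$. Let $p_0,p_\pm$ be the Euclidean gradients of $u_0,u_\pm$ at these points.

\begin{lemma}\label{lem:penalty}
Move the three points along coordinate straight lines with velocities
\begin{equation}\label{eq:velocities}
\dot x=V+O_*(d^2),\qquad\dot y_\pm=V\pm\tfrac d2Y+O_*(d^2),\qquad|V|=1,\quad|Y|\le C_*.
\end{equation}
Then $\Pi''=O_*(d^2)$. Moreover,
\begin{equation}\label{eq:gradients}
\begin{aligned}
(1+k)p_++(1-k)p_-&=(2+\tau a)p_0+O(d^2),\\
p_+-p_-&=2\beta(\tau/d)\nu+O(d).
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
The map $o(y_+,y_-)-\frac12(y_++y_-)$ is smooth, symmetric, and zero on the diagonal. It is therefore a quadratic expression in $y_+-y_-$ with smooth coefficients. Similarly,
\begin{equation}\label{eq:G}
d^2(\zeta,\zeta')=G_{\zeta,\zeta'}(\zeta-\zeta',\zeta-\zeta'),\qquad G\text{ smooth},\quad G_{0,0}=I.
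\end{equation}
Under \eqref{eq:velocities}, the vector $x-o$ and its first two derivatives are $O_*(d^2)$. So the numerator of $\Pi$ and its first two derivatives are $O_*(d^4)$. The first two derivatives of the denominator are $O_*(d^2)$. Thus $\Pi',\Pi''=O_*(d^2)$.

For a common translation of the three points, this argument gives $(D_x+D_{y_+}+D_{y_-})\Pi=O(d^2)$. For $\dot x=0$ and $\dot y_\pm=\pm V$, the derivatives of $x-o$ and of the denominator are $O(d)$, so $(D_{y_+}-D_{y_-})\Pi=O(d)$. By the Gauss lemma, the critical point equations are
\[
(1\pm k)p_\pm=\pm\beta(\tau/d)\nu+D_{y_\pm}\Pi,\qquad(2+\tau a)p_0=-D_x\Pi.
\]
Adding and subtracting them gives \eqref{eq:gradients}.
\end{proof}

\subsection{The second variation}
\begin{proof}[Proof of Proposition~\ref{prop:semi}]
Let $P_\zeta:\C^n\to T_\zeta X$ be the unitary transport from $o$, viewed as a smooth real matrix function with $P_0=I$. Define $N$ by \eqref{eq:N} with $q=-ap_0$, and let $U=e^{dN/(2\beta)}$. For a unit vector $V\in\C^n$, move along straight lines with velocities
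\[
\dot x=P_xV,\qquad\dot y_\pm=P_{y_\pm}U^{\pm1}V.
\]
By Taylor's formula, \eqref{eq:velocities} holds with $Y=Y_0+O(1)$, where $Y_0=NV/\beta$. Lemma~\ref{lem:sums} gives
\begin{equation}\label{eq:second}
(1+k)u_+''+(1-k)u_-''-2u_0''+2(u_+'-u_-')^2\le\Psi''+C_*d^2+3\eps.
\end{equation}
We average over $V$ and $iV$, and denote this average by a bar.

By \eqref{eq:G}, the function $D=d^2(y_+,y_-)$ satisfies
\[
(\log D)'=2\langle\nu,Y_0\rangle+O(1),\qquad(\log D)''=2|Y_0|^2-4\langle\nu,Y_0\rangle^2+O(1+|NV|).
\]
The average of $2|Y_0|^2-4\langle\nu,Y_0\rangle^2$ is twice the squared distance from $Y_0$ to $\C\nu$. By \eqref{eq:N}, it is at most $2|q|^2|(V,\nu)|^2$. Since $\xi'=\langle q,V\rangle+O(1)$, we also have
\[
\bigl|\tfrac\beta2(\log D)'-\xi'\bigr|\le|q||(V,\nu)|+C.
\]
Now $\Psi''/\tau=-\xi''+\frac\beta2(\log D)''+(\frac\beta2(\log D)'-\xi')^2$ and $\xi''=-au_0''+\kappa a(u_0')^2$. Put
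\[
\mathcal R=1+a|(V,p_0)|+|q|^2|(V,\nu)|^2,
\]
so that $|NV|\le\mathcal R$. We obtain
\begin{equation}\label{eq:Psi}
\overline{\Psi''}\le\tau a\,\overline{u_0''}-\tfrac12\tau\kappa a|(V,p_0)|^2+C\tau\mathcal R.
\end{equation}
The square in $\Phi$ produces a large positive term. Indeed, \eqref{eq:gradients} gives $u_+'-u_-'=2\beta(\tau/d)\langle\nu,V\rangle+O_*(d)$, so
\begin{equation}\label{eq:gain}
\overline{(u_+'-u_-')^2}\ge(\tau/d)^2|(V,\nu)|^2-C_*d^2.
\end{equation}

We turn to the lower order terms. For a smooth $\varphi$,
\[
A_\varphi(P_\zeta V)=\overline{D^2\varphi(P_\zeta V,P_\zeta V)}+\mathsf w(\zeta,V)\cdot D\varphi+\chi(P_\zeta V),
\]
with $\mathsf w$ smooth. Taylor's formula gives
\[
\mathsf w(y_\pm,U^{\pm1}V)=\mathsf w(x,V)\pm\mathsf w_1+O_*(d^2),\qquad|\mathsf w_1|\le Cd\mathcal R,
\]
and an expansion of the same kind for the term with $\chi$. By \eqref{eq:gradients} and $k=O(d)$,
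\begin{align*}
\sum_\pm(1\pm k)\,\mathsf w(y_\pm,U^{\pm1}V)\cdot p_\pm&=(2+\tau a)\,\mathsf w(x,V)\cdot p_0+O(\tau\mathcal R)+O_*(d^2),\\
\sum_\pm(1\pm k)\,\chi(\dot y_\pm)&=2\chi(\dot x)+O_*(d^2).
\end{align*}

Define Hermitian forms on $\C^n$ by $A_0(V)=A_{u_0}(\dot x)$, $A_\pm(V)=A_{u_\pm}(\dot y_\pm)$ and $\chi_0(V)=\chi(\dot x)$. These are pullbacks by unitary maps, so the eigenvalues are unchanged. Combining the last two identities with \eqref{eq:second}--\eqref{eq:gain}, we arrive at
\begin{align*}
(2+\tau a)A_0(V)\ge{}&\bigl((1+k)A_++(1-k)A_-+\tau a\chi_0\bigr)(V)-C_*d^2-3\eps\\
&+\tau\Bigl[\frac{\kappa a}2|(V,p_0)|^2-C_3\bigl(1+a|(V,p_0)|\bigr)\Bigr]+\tau\Bigl(\frac\tau{d^2}-C_*\Bigr)|(V,\nu)|^2,
\end{align*}
with $C_3$ independent of $\kappa$ and $\sigma$.

Choose $\kappa=\max\{1,4C_3/r,2C_3^2/r\}$. The bracket is then at least $-ar/2$. By \eqref{eq:tau}, for large $\sigma$ and then small $\eps$, we get
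\[
(2+\tau a)A_0\ge(1+k)A_++(1-k)A_-+\tau aA'+\tfrac14\tau ar\,\omega,\qquad A'=\chi_0-r\omega+R|(\cdot,\nu)|^2.
\]
The eigenvalues of $A_\pm$ lie in $S^{h(y_\pm)}$, and those of $A'$ lie in $S^{h(x)}$. By concavity and $2+\tau a\le3$, the eigenvalues of $A_0-\frac1{12}\tau ar\,\omega$ lie in $S^t$, where
\[
t=\frac{(1+k)h(y_+)+(1-k)h(y_-)+\tau ah(x)}{2+\tau a}=h(x)+O(d^\beta).
\]
Here we used $h\in C^{1,\alpha}$, $k=O(d)$ and $x=O(d^2)$. Since $\tau\ge C_*^{-1}\sigma d^\beta$, Lemma~\ref{lem:algebra}(a) gives $A_{u_0}(x)\in\Int S_x$ for large $\sigma$. This contradicts Lemma~\ref{lem:sums}, so $\Phi\le0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:holder}}
Work in one of finitely many coordinate balls. Euclidean and geodesic midpoints differ by $O(d^2)$, and $u$ is Lipschitz. So Proposition~\ref{prop:semi} gives
\[
u(\zeta+y)+u(\zeta-y)-2u(\zeta)\le C|y|^\beta.
\]
A continuous function with this property is semiconcave with modulus $C\rho^\alpha$. In particular, for each $\zeta$ there is an affine function $\ell_\zeta$ with
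\[
\ell_\zeta(\zeta)=u(\zeta),\qquad u\le\ell_\zeta+C|\cdot-\zeta|^\beta;
\]
see \cite[Sections 2.1 and 3.3]{CS}. Its slope is bounded, and equals $Du(\zeta)$ wherever $u$ is differentiable.

On $B(\zeta,8\rho)$, the function $\varphi=\ell_\zeta+C(8\rho)^\beta-u$ is nonnegative and satisfies $L\varphi\le C$, with $L$ as in Lemma~\ref{lem:zeroth}. Its value at the center is $O(\rho^\beta)$. The weak Harnack inequality gives
\[
\fint_{B(\zeta,2\rho)}|u-\ell_\zeta|\le C\rho^\beta.
\]
If $|\zeta-\zeta'|=\rho$, the average of $|\ell_\zeta-\ell_{\zeta'}|$ over $B(\zeta,\rho)$ is therefore at most $C\rho^\beta$. Hence $|D\ell_\zeta-D\ell_{\zeta'}|\le C\rho^\alpha$, which proves the theorem.\qed

\section{Sharpness of the estimates}\label{sec:example}
We construct a solution with a cusp $|z_1|^\alpha$ along part of a complex curve. A milder singularity surrounds the cusp. It keeps one eigenvalue large where the cusp is cut off, so that $h$ remains H\"older continuous there.

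\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
First let $n=2$. Take $X=(\C/2\pi\mathbb Z[i])^2$, $\omega=i\sum dz_j\wedge d\bar z_j$ and $\chi=\operatorname{diag}(2,1)$. Write $x=\operatorname{Re}z_2\in[-\pi,\pi]$, and put $\ub=-\cos x$. The eigenvalues of $A_{\ub}$ are $2$ and $\lambda_*=1+\frac14\cos x$.

Choose smooth functions $\zeta_0(x),\zeta_1(x)$ with values in $[0,1]$, as follows. The first vanishes for $|x|\le1/2$ and equals one for $|x|\ge1$. The second is supported in $\{|x|<1/2\}$, with $\zeta_1(0)=1$. Let $\varrho(z_1)$ be smooth, equal to $|z_1|^2$ for $|z_1|\le1$, and at least one elsewhere. Fix an integer $k\ge3/(1-\alpha)$, so that $k\ge4$, and set
\[
t=(\eps^2+\varrho)^{1/2},\qquad s=(t^2+\zeta_0^{2k})^{1/2},\qquad u_\eps=\delta\bigl(s^{2-\alpha}+\zeta_1^kt^\alpha\bigr).
\]
Let $a,c$ be the diagonal entries of $A_{u_\eps}$, and $b$ the off-diagonal entry. Define
\begin{equation}\label{eq:h}
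h_\eps=\frac{ac-|b|^2}{a+c}=c-\frac{c^2+|b|^2}{a+c}.
\end{equation}

Where $|z_1|\ge1$ or $|x|\ge1$, the function $u_\eps$ is $O(\delta)$ in $C^3$, uniformly in $\eps$. There $h_\eps=\frac23+O(\delta)$, and $\nabla h_\eps$ is bounded.

On $\{|z_1|\le1\}$, put $\gamma=s^{-\alpha}+\zeta_1^kt^{\alpha-2}$. For $0<p\le1$ and $A>0$, the derivative $\partial_1\partial_{\bar1}(A+|z_1|^2)^p$ lies between $p^2$ and $p$ times $(A+|z_1|^2)^{p-1}$. So $a-2$ is comparable to $\delta\gamma$.

Consider a derivative of order $i$ in $z_1$ and $j$ in $z_2$, with $i+j\le3$. Applied to $s^{2-\alpha}$, it is $O(s^{2-\alpha-i-j/k})$. Applied to $\zeta_1^kt^\alpha$, it is $O(\zeta_1^{k-j}t^{\alpha-i})$. On the support of $\zeta_1$ we have $s=t$ and $\zeta_1^{k-1}t\le\zeta_1^k+t^k$. It follows that
\begin{equation}\label{eq:entries}
\begin{gathered}
|\nabla a|\le C\delta\gamma/s,\qquad|c-1|\le C\delta,\qquad|\nabla c|\le C\delta s^{\alpha-1},\\
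|b|^2\le C\delta^2\gamma s^\alpha,\qquad|\nabla b|^2\le C\delta^2\gamma s^{\alpha-2},
\end{gathered}
\end{equation}
with $C$ independent of $\eps$ and $\delta$. In particular, $|b|^2/a\le C\delta$.

For small $\delta$, we conclude that $A_{u_\eps}>0$ and $\frac12\le h_\eps\le1+C\delta$ on $X$. We have $\lambda_*\ge9/8$ for $|x|\le1$, and $\lambda_*\ge3/4$ everywhere. So we can fix $\delta$ such that $\lambda_*\ge h_\eps+1/20$. As one eigenvalue tends to infinity, $f=\lambda_1\lambda_2/(\lambda_1+\lambda_2)$ tends to the other. Hence \eqref{eq:sub} holds with $r=1/50$ and a fixed $R$. The strict sup-slope condition of \cite{GS} holds as well, with gap $1/20$.

Differentiate \eqref{eq:h}, and use \eqref{eq:entries} together with $a\ge\gamma/C$ and $\gamma s^\alpha\ge1$. This gives
\[
|\nabla h_\eps|\le C\Bigl(|\nabla c|+\frac{|b||\nabla b|}\gamma+\frac{1+|b|^2}{\gamma^2}\bigl(|\nabla a|+|\nabla c|\bigr)\Bigr)\le Cs^{\alpha-1}\le Ct^{\alpha-1}.
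\]
The bound $\|\nabla h_\eps\|_{L^\infty}\le C\eps^{\alpha-1}$ and the $W^{1,p}$ bound follow at once. For the $C^\alpha$ bound, join two points at small distance $\rho$ by a path of length $O(\rho)$ which moves only radially in $z_1$ while $|z_1|<\rho$, and integrate. On the other hand,
\[
u_\eps(\eps,0)-u_\eps(0,0)\ge\delta(2^{\alpha/2}-1)\eps^\alpha,
\]
which proves (2) and (3).

For $n>2$, take the product with a flat torus, with $\chi=\operatorname{diag}(2,1,2,\dots,2)$ and the same $u_\eps$ and $\ub$. Since $f=(\sum\lambda_i^{-1})^{-1}$, both $h_\eps$ and the limiting value $\lambda_*$ are replaced by their images under $y\mapsto(y^{-1}+(n-2)/2)^{-1}$. This map is smooth with positive derivative, so all the assertions persist.
\end{proof}

\end{document}
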